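\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eb}{\bar{E}}
\newcommand{\Pb}{\bar{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Learning Optimal Stopping Rules]{Monte Carlo Learning of Optimal Stopping Rules without Dependence on the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Optimal stopping, American options, statistical learning, online learning, sample complexity, Monte Carlo methods.}

\begin{abstract}
We show that a nearly optimal stopping rule can be learned from independent sample paths, in polynomial time, with an error bound that does not depend on the number of exercise dates. Suppose that the payoff lies in $[0,1]$ and that a combination of $D$ basis functions of time and state approximates the value function within $\delta$ along the paths. From $n$ paths, recursive least squares with an adaptive look-ahead produces a rule that loses at most an absolute constant times $\delta^{1/7}+\sqrt{D/n}$, up to logarithmic factors in the second term. This term is minimax optimal, the Markov process is arbitrary, and the bound persists in the continuous-time limit. A one-step variant satisfies an $L_2$ oracle inequality, again with an absolute constant, for arbitrary nonconvex classes of finite Vapnik-Chervonenkis dimension. It replaces the exponential dependence on the horizon in the bounds of Egloff (2005) and their successors by the optimal one.
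\end{abstract}

\maketitle

\section{Introduction}

Regression Monte Carlo methods price an American option by fitting its value, or its continuation value, to simulated paths. Egloff (2005) treated this as a problem of statistical learning and estimated how many paths it takes. The estimate resembles that of a single regression, except for a factor which is exponential in the number of look-ahead periods. For the Longstaff-Schwartz algorithm this number is essentially the horizon $T$. The factor arises because every regression inherits the errors of the regressions at later dates. Since an American option is the limit of infinitely many exercise dates, one would like to know whether the horizon has to enter at all.

We prove that it does not. Suppose that the value function is approximated within $\delta$, in the mean square of the maximal error along a path, by a combination of $D$ basis functions. We construct an algorithm which spends $O(D^2\log n)$ operations per simulated date and returns a stopping rule whose expected payoff is within
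\[
 C\Big(\delta^{1/7}+\sqrt{D\log(2Rn)\log(n)/n}\Big)
\]
of the optimum. Here $n$ is the number of paths, $R$ bounds the coefficients, and $C$ is an absolute constant. We assume nothing about smoothness, mixing, the exercise boundary, or the conditioning of the basis, and we do not need to simulate from a given state. A second theorem measures the approximation error in $L_2$ at each date, as is customary. It allows nonconvex approximation spaces, and both of its terms are optimal up to logarithmic factors.

Our algorithms do not use backward induction. They move forward along each path, ask an online learning procedure for forecasts, and correct the forecasts by temporal differences. Three observations make this work. First, the squared errors telescope along the path. The remaining noise comes from the value process, whose total variance is at most one for every horizon. Second, the corrections may carry any weights that increase along the path, and each increase controls the error at the time it occurs. We let the weight jump at the algorithm's own stopping time, which controls the payoff of the rule. We also let it grow with the squared corrections, which gives the optimal rate in $n$. Third, the approximation error is paid only when a forecast is made. A positive definite matrix, updated along the paths, decides when the next forecast is due. Its determinant bounds the number of forecasts, and its positivity shows that the skipped dates do little harm.

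Section \ref{sec:background} describes earlier work and the origin of our tools. Section \ref{sec:review} collects the facts on optimal stopping that we need. The algorithms are defined in Section \ref{sec:alg}, the results are stated and discussed in Section \ref{sec:main}, and Section \ref{sec:proofs} contains the proofs.

\section{Background}\label{sec:background}

\subsection{Algorithms for Learning Stopping Rules}

Cl\'ement, Lamberton and Protter (2002) proved that the algorithm of Longstaff and Schwartz (2001) converges. Egloff (2005) obtained rates for bounded convex classes of finite Vapnik-Chervonenkis (VC) dimension. He introduced a look-ahead parameter $w$, and his bound on the squared error carries the factor $16^w$. Egloff, Kohler and Todorovic (2007) choose the look-ahead from the data. Zanger (2009, 2020) removed convexity and other restrictions, with constants that remain exponential in the horizon.

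For linear spaces and exact projections, Tsitsiklis and Van Roy (2001) showed that one-step regression approximates the continuation value within the root of the sum of the squared approximation errors. The same quantity appears in Theorem \ref{thm:onestep}, where it also bounds the loss of the stopping rule, from a finite sample and without linearity. The forward algorithm of Tsitsiklis and Van Roy (1999) for discounted stationary problems is the closest ancestor of ours. Its guarantees, and the finite-sample version of Bhandari, Russo and Singal (2018), deteriorate as the discount factor tends to one.

One can avoid error propagation by maximizing the empirical payoff over a class of stopping rules, see Belomestny (2011) and Goel, Dann and Brunskill (2017). For linear threshold rules, standard VC arguments then give a loss of order $\delta+\sqrt{D\log(2T)/n}$. However, Guan and Mi\v{s}i\'c (2022) show that such empirical maximization is NP-hard in general, and the factor $\log T$ still prevents a passage to continuous time.

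Sample sizes that do not depend on the horizon are known for independent payoffs, see Guo et al.\ (2021) and Jin et al.\ (2024). Mou (2026) obtains oracle inequalities of regression type for controlled diffusions by using ellipticity. Chen and Goldberg (2026) need no basis functions, but they simulate conditionally on given histories and their running time has the factor $T^{O(1/\eps)}$. We know of no earlier bound for general processes and independent paths that is free of $T$ in the sense of Theorem \ref{thm:main}.

\subsection{Probabilistic Tools}

We use pathwise inequalities from online learning in place of uniform laws of large numbers. Schapire and Warmuth (1996) analyzed temporal difference prediction in this spirit. Lemma \ref{lem:forecaster} adapts known second-order bounds. For finite classes these are due to Cesa-Bianchi, Mansour and Stoltz (2007) and Gaillard, Stoltz and van Erven (2014). For linear classes they are due to Hazan, Agarwal and Kale (2007) and van Erven and Koolen (2016). Constraints are handled as in Cutkosky and Orabona (2018), and delayed feedback as in Weinberger and Ordentlich (2002).

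Summation by parts for temporal differences appears in Ollivier (2018) and Liu and Olshevsky (2021). Weights that accumulate along a path appear in Sutton, Mahmood and White (2016). Our look-ahead rule borrows the determinant potential from online row sampling, see Cohen, Musco and Pachocki (2016).

\subsection{Basic Notations}

The letter $C$ denotes absolute constants which may change from line to line. We write $|\cdot|$ for the Euclidean norm and $x_+=\max(x,0)$. The symbols $E$, $P$ and $\|\cdot\|_2$ refer to one path of the process, and the norm of a function at date $t$ is taken under the law of the state at that date. The symbol $\EE$ refers to the training sample and the randomization of the algorithm. Throughout, $n\ge4$ and all functions are measurable. We count arithmetic operations, and we assume that payoffs and basis functions have been evaluated along the sample paths.

\section{Review of Discrete Time Optimal Stopping}\label{sec:review}

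Let $(X_t)_{t=0,\dots,T}$, $T\ge1$, be a Markov process on a measurable space $\mathcal{X}$, with natural filtration $(\F_t)$. The state may contain the whole history, so the Markov property is no restriction. The discounted payoff is $Z_t=f_t(X_t)\in[0,1]$. The value $V_t=v_t(X_t)$ and the continuation value $Q_t=q_t(X_t)$ are given by
\[
 V_T=Q_T=Z_T,\qquad Q_t=E[V_{t+1}\mid\F_t],\qquad V_t=\max(Z_t,Q_t).
\]
For $t<T$ let $a_t=V_t-Q_t$. Then
\begin{equation}\label{eq:a}
 a_t=E[V_t-V_{t+1}\mid\F_t]\ge0,\qquad a_t>0\ \Rightarrow\ V_t=Z_t,\qquad E\sum_{t<T}a_t\le1 .
\end{equation}
The \emph{loss} of a stopping time $\tau$ is $\Loss(\tau)=E[V_0]-E[Z_\tau]$. By optional sampling,
\begin{equation}\label{eq:loss}
 \Loss(\tau)=E[V_\tau-Z_\tau]+E\sum_{t<\tau}a_t .
\end{equation}
The two terms are the costs of stopping too early and too late.

The process $W=1-V$ is a submartingale with values in $[0,1]$. For stopping times $\sigma\le\sigma'$ this implies $E[(W_{\sigma'}-W_\sigma)^2\mid\F_\sigma]\le E[W_{\sigma'}^2-W_\sigma^2\mid\F_\sigma]$. Hence any stopping times $\sigma_0\le\sigma_1\le\dots\le T$ satisfy
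\begin{equation}\label{eq:qv}
 E\Big[\sum_{l\ge k}(V_{\sigma_l}-V_{\sigma_{l+1}})^2\ \Big|\ \F_{\sigma_k}\Big]\le1 .
\end{equation}

\section{Optimal Stopping as an Online Learning Problem}\label{sec:alg}

\subsection{Forecasters}

Let $\HH$ be a class of real functions on $\mathcal{S}=\{0,\dots,T-1\}\times\mathcal{X}$. A \emph{forecaster} is a deterministic procedure that works in rounds. In each round it receives a point $z\in\mathcal{S}$ and a compact interval $I$, and it announces a forecast $y\in I$. It then receives a real number $G$, the \emph{charge}. A positive charge suggests that the forecast was too high.

\begin{defn}
A forecaster has \emph{complexity} $\chi\ge1$ for $\HH$ if
\begin{equation}\label{eq:forecaster}
 \sum G\,(y-g(z))\le\sum G^2(y-g(z))^2+\sum|G|\dist(g(z),I)+\chi
\end{equation}
for all $g\in\HH$ and all finite sequences of rounds such that $\sum G^2\le n$ and $|G|\cdot\mathrm{length}(I)\le1/2$ in every round. The sums extend over the rounds.
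\end{defn}

\begin{lem}\label{lem:forecaster}
\textup{(i)} Let $\phi:\mathcal{S}\to\mathbb{R}^D$ satisfy $|\phi|\le1$, and let $R\ge1$. The class $\{\theta\cdot\phi:|\theta|\le R\}$ has a forecaster of complexity $D\log(2Rn)$ which uses $O(D^2)$ operations per round.

\textup{(ii)} A finite class $\HH$ has a forecaster of complexity $1+\log\mathrm{card}(\HH)$.
\end{lem}

The forecasters are constructed in Section \ref{sec:pf-forecaster}. The first is a form of recursive least squares, and we call it the \emph{linear forecaster}.

\subsection{Weighted Temporal Difference Scheme}\label{sec:scheme}

Our two algorithms share the following scheme. Fix $\eps\in(0,1/2]$ and put
\[
 L=180\lceil\log_2(1/\eps)\rceil,\qquad\lambda=\frac1{500L}.
\]
Take two copies of a forecaster, numbered $0$ and $1$. Process $n$ independent paths one after another, carrying all internal variables over from each path to the next.

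On a path, forecasts $y_0,y_1,\dots$ are made at stopping times $0=\sigma_0<\sigma_1<\cdots$. If $\sigma_k<T$, then $y_k$ is the forecast of copy $k\bmod2$ at the point $(\sigma_k,X_{\sigma_k})$, for an interval $I_k$. If $\sigma_k=T$, then $y_k=Z_T$. At time $\sigma_{k+1}$ a residual $\rho_k$ is computed from $y_k$ and $y_{k+1}$. The times, the intervals, the residuals and a cap $K$ are specified in Section \ref{sec:two}. Let $S_k=\sum_{l<k}\rho_l^2$ and define
\begin{align*}
 N&=\min\{k:\ \sigma_k=T\ \text{ or }\ S_k\ge L\ \text{ or }\ k=K\},\\
 \nu&=\min\{k:\ y_k\le Z_{\sigma_k}+2\eps\ \text{ or }\ k=N\},\\
 w_k&=1+1_{\{\nu\le k\}}+S_k/L .
\end{align*}
For $k<N$, the forecast $y_k$ receives the charge $\lambda w_k\rho_k$ as soon as $\rho_k$ is known. This happens before the same copy is consulted again. If $\sigma_N<T$, the forecast $y_N$ receives the charge $0$. The scheme recommends stopping at
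\[
 \tau=\sigma_\nu ,
\]
but it keeps learning from the path until time $\sigma_N$.

To define the output, draw $i$ uniformly from $\{1,\dots,n\}$ and save the internal variables as they were before path $i$. The rule $\hat\tau_\eps$ runs the scheme on a new path, starting from the saved variables, and stops at $\tau$. It is a stopping time of the new path.

Finally, we do this for $\eps=2^{-j}$, $j=1,\dots,\lceil\log_2n\rceil$. The rule $\hat\tau$ is the one among these with the largest average payoff on $n$ further paths.

\subsection{One-Step and Adaptive Look-Ahead Algorithm}\label{sec:two}

The first algorithm forecasts the continuation value at every date.

\begin{defn}
The \emph{one-step algorithm} uses $K=\infty$ and
\[
 \sigma_k=k,\qquad I_k=[-1,2],\qquad\rho_k=y_k-\max(Z_{k+1},y_{k+1}).
\]
\end{defn}

The second forecasts the value, and only at selected dates. Write $\phi_t=\phi(t,X_t)$.

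\begin{defn}\label{def:look}
The \emph{adaptive look-ahead algorithm} uses the linear forecaster, the constants $\eta=\eps^2$, $\kappa=\eps^4$, $K=\lceil L\eps^{-10}\rceil$, and
\[
 I_k=[Z_{\sigma_k},1],\qquad\rho_k=y_k-y_{k+1}.
\]
It keeps a $D\times D$ matrix $\Gamma$, equal to $\kappa R^{-2}$ times the identity before the first path. Given $\sigma_k$ with $k<N$, put $\psi_t=\phi_t-\phi_{\sigma_k}$. Then $\sigma_{k+1}$ is the first date $t>\sigma_k$ at which one of the following holds:
\begin{enumerate}
 \item[(a)] $t<T$ and $\psi_t^\top\Gamma^{-1}\psi_t>1/2$, which we call an \emph{alarm};
 \item[(b)] $k<\nu$ and $Z_t>y_k-\eps$, or $k\ge\nu$ and $Z_t>y_k+\eta$;
 \item[(c)] $t=T$.
\end{enumerate}
At $t=\sigma_{k+1}$, once $\rho_k$ is known, $\Gamma$ is replaced by
\begin{equation}\label{eq:Gamma}
 \Gamma-|\rho_k|\,\psi_{t-1}\psi_{t-1}^\top+\kappa\,1_{\{\text{alarm at }t\}}\,\psi_t\psi_t^\top .
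\end{equation}
\end{defn}

Lemma \ref{lem:monitor} shows that $\Gamma$ stays positive definite. An alarm makes the algorithm slightly less sensitive in the direction that caused it. A large residual makes it more sensitive in the direction in which the basis functions had moved without causing an alarm.

\section{Main Results}\label{sec:main}

\subsection{An Error Estimate without the Horizon}

Let $\phi:\mathcal{S}\to\mathbb{R}^D$ satisfy $|\phi|\le1$, let $R\ge1$, and define
\begin{equation}\label{eq:delta}
 \delta=\min_{|\theta|\le R}\Big\|\max_{t<T}|\theta\cdot\phi_t-V_t|\Big\|_2 .
\end{equation}
This is at most the error of the best uniform approximation of the value function. The algorithm does not need to know $\delta$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every horizon, every Markov process and every payoff with values in $[0,1]$, the adaptive look-ahead algorithm satisfies
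\begin{equation}\label{eq:main}
 \EE\,\Loss(\hat\tau)\le C\left(\delta^{1/7}+\sqrt{\frac{D\log(2Rn)\log n}{n}}\right).
\end{equation}
It uses $2n$ independent paths and $O(nTD^2\log n)$ operations.
\end{thm}

\begin{proof}See Section \ref{sec:pf-main}.\end{proof}

Thus, if $\delta\le\eps^7$, a loss of order $\eps$ is achieved with $D/\eps^2$ paths, up to logarithmic factors in $D$, $R$ and $1/\eps$. The average payoff of $\hat\tau$ on $n$ new paths estimates the price $E[V_0]$ with a mean absolute error of the same order.

The bound passes to continuous time. Let $(X_t)_{t\in[0,1]}$ be a Markov process, and let $Z_t=f_t(X_t)\in[0,1]$ be right-continuous with Snell envelope $V$. Assume that
\begin{equation}\label{eq:reg}
 \beta(h)=\sup\big\{E|Z_{\tau'}-Z_\tau|:\ \tau\le\tau'\le\tau+h\ \text{ stopping times}\big\}\to0\qquad(h\to0).
\end{equation}
This holds if $Z$ has continuous paths, and also for uniformly continuous functions of time and a L\'evy process. No rate is required. Define $\delta$ as in \eqref{eq:delta}, with the supremum over all dyadic $t<1$.

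\begin{cor}\label{cor:american}
Let $\hat\tau^{(m)}$ be the rule learned on the grid of mesh $2^{-m}$ from $2n$ paths. Then $\limsup_{m\to\infty}\EE\big[E[V_0]-E[Z_{\hat\tau^{(m)}}]\big]$ is bounded by the right-hand side of \eqref{eq:main}.
\end{cor}

\begin{proof}See Section \ref{sec:pf-main}.\end{proof}

\subsection{Oracle Inequality and Sample Complexity}

We now measure approximation errors in $L_2$ at each date. For a class $\HH$ of functions on $\mathcal{S}$ let
\[
 \alpha^2=\inf_{g\in\HH}\sum_{t<T}\|g(t,\cdot)-q_t\|_2^2 .
\]
Let $\hat q_0(x)$ be the forecast $y_0$ which the saved variables of the one-step algorithm with $\eps=n^{-1/2}$ produce when $X_0=x$.

\begin{thm}\label{thm:onestep}
With any forecaster of complexity $\chi$ for $\HH$, the one-step algorithm satisfies
\[
 \big(\EE\,\Loss(\hat\tau)\big)^2+\EE\,\|\hat q_0-q_0\|_2^2\le C\Big(\alpha^2+\frac{\chi\log n}{n}\Big).
\]
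With the linear forecaster it uses $O(nTD^2\log n)$ operations.
\end{thm}

\begin{proof}See Section \ref{sec:pf-onestep}.\end{proof}

In the setting of Egloff (2005) each date has its own approximation space. As in that paper, the VC-dimension of a class of functions is that of its subgraphs. We take the classes countable only to avoid questions of measurability.

\begin{cor}\label{cor:vc}
Let $\HH_0,\dots,\HH_{T-1}$ be countable classes of functions $\mathcal{X}\to[0,1]$, not necessarily convex, of VC-dimension at most $d$, where $d\ge1$. Put $\alpha_t=\inf_{h\in\HH_t}\|h-q_t\|_2$. From $3n$ paths one can construct a stopping rule $\hat\tau$ and functions $\hat q_t$ such that
\[
 \big(\EE\,\Loss(\hat\tau)\big)^2+\max_{t<T}\EE\,\|\hat q_t-q_t\|_2^2\le C\Big(\sum_{t<T}\alpha_t^2+\frac{dT\log^2n}{n}\Big).
\]
\end{cor}

\begin{proof}See Section \ref{sec:pf-onestep}.\end{proof}

Up to logarithmic factors, the right-hand side is the sum of the risks of $T$ ordinary regressions. Nothing is paid for the propagation of errors. For the loss of the rule this is the best possible bound.

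\begin{prop}\label{prop:lower}
For each of the following cases there are a finite state space, a payoff and basis functions such that every method based on $n$ paths has the stated expected loss for some Markov law.
\begin{enumerate}
 \item[(i)] There are $D$ basis functions, $R=\sqrt D$ and $\delta=0$. The loss is at least $\frac1{32}\min(1,\sqrt{D/n})$.
 \item[(ii)] The horizon $T$ is arbitrary and each $q_t$ lies in a given linear space of dimension $d\ge2$. The loss is at least $\frac1{32}\min(1,\sqrt{(d-1)T/n})$.
 \item[(iii)] The horizon $T$ is arbitrary and each $q_t$ lies within $\alpha/\sqrt T$ in $L_2$ of a given linear space of dimension two, where $0<\alpha\le1/8$. The loss is at least $\alpha/4$.
\end{enumerate}
\end{prop}

\begin{proof}See Section \ref{sec:pf-lower}.\end{proof}

\subsection{Discussion and Remarks}

The two theorems complement each other. Theorem \ref{thm:onestep} is linear in the approximation error, but a uniform error $\delta$ can make $\alpha$ as large as $\delta\sqrt T$. By Proposition \ref{prop:lower}(iii), no method avoids this accumulation if only the $L_2$-errors at single dates are known to be small. Theorem \ref{thm:main} avoids it by measuring the error along whole paths. The factor $T$ in Corollary \ref{cor:vc} counts parameters, since the $T$ classes are unrelated.

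We do not claim that the exponent $1/7$ is optimal. We do not know whether a polynomial-time method can be linear in $\delta$ with a constant independent of $T$ and $D$. The construction in Corollary \ref{cor:vc} averages over a net of each class and is not computationally efficient. The learned rules depend on the past of the path, because they keep updating their internal variables. Our constants are large, and we make no claim about numerical performance. Unbounded payoffs have to be truncated first, as in Egloff (2005).

\section{Proofs}\label{sec:proofs}

After constructing the forecasters, we prove one error decomposition for the scheme of Section \ref{sec:scheme}. We then verify its hypotheses for each of the two algorithms.

\subsection{Proof of Lemma \ref{lem:forecaster}}\label{sec:pf-forecaster}

(i) The forecaster keeps a quadratic function $F$ on $\mathbb{R}^D$, initially $F(\theta)=|\theta|^2/R^2$. Write $F(\theta)=\min F+(\theta-\hat\theta)^\top\Lambda(\theta-\hat\theta)$. In each round it computes $h=\hat\theta\cdot\phi(z)$ and announces the point $y$ of $I$ nearest to $h$. If $G(y-h)>0$, it leaves $F$ unchanged. Otherwise the round is called \emph{active}, and it adds
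\[
 \big(1-G(y-\theta\cdot\phi(z))\big)^2
\]
to $F(\theta)$. With $x=G\phi(z)$, this adds $xx^\top$ to $\Lambda$. Hence $\Lambda^{-1}$ and $\hat\theta$ can be updated in $O(D^2)$ operations.

In an inactive round, $y$ is an endpoint of $I$ and $G(y-y')\le0$ for all $y'\in I$. Therefore $G(y-g(z))\le|G|\dist(g(z),I)$ for every function $g$.

In an active round put $\ell=x^\top\Lambda^{-1}x$. Then $\log\det\Lambda$ increases by $\log(1+\ell)$, and $\min F$ increases by
\[
 \frac{(1-G(y-h))^2}{1+\ell}\ge\frac1{1+\ell}\ge1-\log(1+\ell).
\]
Since $\sum|x|^2\le n$, after $m$ active rounds we have $\min F\ge m-D\log(1+R^2n)$. Now fix $|\theta|\le R$ and let $r=G(y-\theta\cdot\phi(z))$. Then $F(\theta)\le1+m-2\sum r+\sum r^2$, with sums over the active rounds. It follows that
\[
 \sum r\le\tfrac12\sum r^2+\tfrac12+\tfrac D2\log(1+R^2n)\le\sum r^2+D\log(2Rn).
\]
Adding the inactive rounds gives \eqref{eq:forecaster}.

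(ii) Start with the uniform distribution $\pi$ on $\HH$. In each round let $\bar g$ be the point of $I$ nearest to $g(z)$. Announce $y=\sum_g\pi(g)\bar g$, and then multiply $\pi(g)$ by $1+G(y-\bar g)$. These factors are at least $1/2$ and they preserve the total mass. Thus $\sum\log(1+G(y-\bar g))\le\log\mathrm{card}(\HH)$ for each $g$. To conclude, use $\log(1+r)\ge r-r^2$ for $r\ge-1/2$, together with $|y-\bar g|\le|y-g(z)|$ and $|\bar g-g(z)|=\dist(g(z),I)$. \qed

\subsection{Error Decomposition}

When we consider one training path, we condition on the preceding ones, so that the internal variables at its start are fixed. Then the $\sigma_k$ are stopping times, and $y_k$, $w_k$, $\{k<N\}$ and $\{k<\nu\}$ are $\F_{\sigma_k}$-measurable. We write $E_k$ for the conditional expectation given $\F_{\sigma_k}$. Statements about the index $k$ are made on $\{k<N\}$, and unmarked sums run over $0\le k<N$.

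We write $\Eb$ and $\Pb$ for the full expectation and probability, averaged over the $n$ training paths. A new path has the same law as path $i$ and is also independent of the first $i-1$ paths. Hence \eqref{eq:loss} gives
\begin{equation}\label{eq:otb}
 \EE\,\Loss(\hat\tau_\eps)=\Eb[V_\tau-Z_\tau]+\Eb\sum_{t<\tau}a_t .
\end{equation}

Let $U=Q$ for the one-step algorithm and $U=V$ for the adaptive look-ahead algorithm. Fix $g\in\HH$ which is square integrable at each date, and put
\[
 u_k=y_k-U_{\sigma_k},\qquad e_k=g(\sigma_k,X_{\sigma_k})-U_{\sigma_k},\qquad\Delta_k=\dist\big(g(\sigma_k,X_{\sigma_k}),I_k\big).
\]
The error $u_k$ is also defined for $k=N$. We have $|u_k|\le2$, and $u_N=0$ if $\sigma_N=T$.

\begin{prop}\label{prop:decomp}
Suppose that there are $\F_{\sigma_{k+1}}$-measurable variables $s_k$, $\xi_k$, $j_k\ge0$ and $r_k\ge0$, the first three bounded and the last integrable, such that
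\begin{enumerate}
 \item[(A1)] $E_k\big[\rho_k(u_k-e_k)-|\rho_k|\Delta_k\big]\ge E_k\big[\frac12(u_k^2-u_{k+1}^2)+\frac14s_k^2+j_k-r_k\big]$,
 \item[(A2)] $\rho_k^2(u_k-e_k)^2\le27(\rho_k^2u_{k+1}^2+s_k^2+r_k)$,
 \item[(A3)] $\rho_k^2\le2(s_k^2+r_k+\xi_k^2)$, \ $|\xi_k|\le1$, \ and \ $E_k\sum_{k\le l<N}\xi_l^2\le1$,
 \item[(A4)] $\eps\sum_{t<\tau}a_t\le u_0^2+\sum j_k$.
\end{enumerate}
Let $\mathcal{E}=\eps^2+\Eb\sum r_k+\Pb(N=K)+L\chi/n$. Then
\[
 \Eb\,u_0^2\le C\mathcal{E},\qquad\EE\,\Loss(\hat\tau_\eps)\le C\mathcal{E}/\eps .
\]
\end{prop}

\begin{proof}
In both algorithms $|\rho_k|\le3$, $1\le w_k\le3$, $\mathrm{length}(I_k)\le3$ and $S_N\le L+9$. So the squared charges on one path sum to at most $9\lambda^2(L+9)\le1$, and each charge times the length of its interval is at most $27\lambda\le1/2$ in absolute value. Thus \eqref{eq:forecaster} applies to both copies. We add the two inequalities, divide by $\lambda n$, and take expectations. By (A2) and $9\cdot27\lambda\le1/(2L)$,
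\begin{equation}\label{eq:upper}
 \Eb\sum w_k\big(\rho_k(u_k-e_k)-|\rho_k|\Delta_k\big)\le\frac1{2L}\,\Eb\sum\big(\rho_k^2u_{k+1}^2+s_k^2+r_k\big)+\frac{1000L\chi}{n}.
\end{equation}
By (A1), the left-hand side is at least
\[
 \tfrac12\,\Eb\sum w_k(u_k^2-u_{k+1}^2)+\Eb\sum\big(\tfrac14s_k^2+j_k-3r_k\big).
\]
We have $w_0=1+1_{\{\nu=0\}}$ and $w_{k+1}-w_k=1_{\{\nu=k+1\}}+\rho_k^2/L$. Summation by parts gives
\[
 \sum w_k(u_k^2-u_{k+1}^2)=u_0^2+u_\nu^2+\frac1L\sum\rho_k^2u_{k+1}^2-w_Nu_N^2,
\]
and $w_Nu_N^2\le16\cdot1_{\{\sigma_N<T\}}$. The terms $\rho_k^2u_{k+1}^2$ cancel against those in \eqref{eq:upper}. With $p=\Pb(\sigma_N<T)$ we obtain
\begin{equation}\label{eq:energy}
 \Eb\Big[\tfrac12(u_0^2+u_\nu^2)+\sum j_k+\Big(\frac14-\frac1{2L}\Big)\sum s_k^2\Big]\le8p+4\,\Eb\sum r_k+\frac{1000L\chi}{n}.
\end{equation}

It remains to bound $p$. When the partial sums of $\xi_k^2$ first reach $3m$, for an integer $m\ge0$, they are at most $3m+1$. By (A3) and Markov's inequality, they go on to reach $3(m+1)$ with conditional probability at most $1/2$. Hence $\Pb(\sum\xi_k^2\ge L/4)\le2^{-L/12}\le\eps^2$. If $\sigma_N<T$ and $N\ne K$, then $S_N\ge L$. By (A3), one of $\sum\xi_k^2$ and $\sum(s_k^2+r_k)$ is then at least $L/4$. Therefore
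\begin{equation}\label{eq:abort}
 p\le\Pb(N=K)+\eps^2+\frac4L\,\Eb\sum(s_k^2+r_k).
\end{equation}
Add $p$ to both sides of \eqref{eq:energy} and use \eqref{eq:abort} on the right. Since $36/L+1/(2L)\le1/4$, the terms $s_k^2$ are absorbed, and
\begin{equation}\label{eq:final}
 \Eb\Big[u_0^2+u_\nu^2+\sum j_k\Big]+p\le C\mathcal{E}.
\end{equation}

Finally, $y_\nu\le Z_\tau+2\eps$ unless $\sigma_N<T$. For both choices of $U$ this gives
\[
 V_\tau-Z_\tau=(U_\tau-Z_\tau)_+\le2\eps+|u_\nu|+1_{\{\sigma_N<T\}}\le3\eps+u_\nu^2/\eps+1_{\{\sigma_N<T\}}.
\]
Insert this and (A4) into \eqref{eq:otb}, and apply \eqref{eq:final}.
\end{proof}

We also record the effect of choosing $\eps$ from the data. By Hoeffding's inequality for the $\lceil\log_2n\rceil$ candidate rules,
\[
 \EE\,\Loss(\hat\tau)\le\min_j\EE\,\Loss(\hat\tau_{2^{-j}})+C\sqrt{\log(n)/n}.
\]
Since the loss is at most one, for every $\eps_0\ge\sqrt{\log(n)/n}$ we have
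\begin{equation}\label{eq:holdout}
 \EE\,\Loss(\hat\tau_\eps)\le C\eps\ \text{ for all }\eps\in[\eps_0,1/2]\quad\Longrightarrow\quad\EE\,\Loss(\hat\tau)\le C\eps_0 .
\end{equation}
Note also that $L\le C/\eps$, and that $L\le C\log n$ if $\eps\ge n^{-1/2}$.

\subsection{Proof of Theorem \ref{thm:onestep} and Corollary \ref{cor:vc}}\label{sec:pf-onestep}

\begin{proof}[Proof of Theorem \ref{thm:onestep}]
For $k\le N$ let $\tilde u_k=\max(Z_k,y_k)-V_k$. Since $V_k=\max(Z_k,Q_k)$, we have $|\tilde u_k|\le|u_k|$. Put
\[
 s_k=u_k-\tilde u_{k+1},\qquad\xi_k=V_{k+1}-Q_k,\qquad j_k=\tfrac12(u_{k+1}^2-\tilde u_{k+1}^2),\qquad r_k=2e_k^2 .
\]
Then $\rho_k=s_k-\xi_k$ and $E_k\xi_k=0$. Moreover $E_k\xi_k^2\le E_k(V_{k+1}-V_k)^2$, so (A3) follows from \eqref{eq:qv}.

For (A1), note that $E_k[\rho_k(u_k-e_k)]=E_k[s_ku_k-s_ke_k]$, where
\[
 s_ku_k=\tfrac12(u_k^2-u_{k+1}^2)+j_k+\tfrac12s_k^2,\qquad s_ke_k\le\tfrac14s_k^2+e_k^2 .
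\]
Since $Q_k\in[0,1]$, we also have $|\rho_k|\Delta_k\le3(|e_k|-1)_+\le e_k^2$. This proves (A1). Condition (A2) follows from $u_k-e_k=\tilde u_{k+1}+s_k-e_k$ and $\rho_k^2\le9$.

For (A4), let $t<\tau$ and $a_t>0$. Then $V_t=Z_t$ and $y_t>Z_t+2\eps$. Hence $\tilde u_t>2\eps$ and $u_t=\tilde u_t+a_t$, so that $u_t^2-\tilde u_t^2\ge4\eps a_t$. Summing gives $4\eps\sum_{t<\tau}a_t\le u_0^2+2\sum j_k$.

Proposition \ref{prop:decomp} therefore applies to every square integrable $g\in\HH$. For $\eps\ge n^{-1/2}$, the infimum of $\mathcal{E}$ over $g$ is at most $C(\eps^2+\alpha^2+\chi\log(n)/n)$. The choice $\eps=n^{-1/2}$ gives the bound for $\hat q_0$, because $\Eb u_0^2=\EE\|\hat q_0-q_0\|_2^2$. The bound for $\hat\tau$ follows from \eqref{eq:holdout} with $\eps_0^2=\alpha^2+\chi\log(n)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vc}]
We use the following result of Haussler (1995). If a class of $[0,1]$-valued functions has VC-dimension at most $d$, then any subset which is $r$-separated in $L_1$ of a probability measure, $0<r\le1$, has at most $e(d+1)(2e/r)^d$ elements. Let $M$ be this number for $r=1/n$, so that $\log M\le Cd\log n$.

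Fix a date $t$. Let $\mu$ be the law of $X_t$, and let $\mu_n$ be the empirical law of the states $x_1,\dots,x_n$ of the first $n$ paths at that date. Choose a maximal $(1/n)$-separated subset $\mathcal{N}_t$ of $\HH_t$ in $L_1(\mu_n)$. We claim that every fixed $h\in\HH_t$ satisfies
\begin{equation}\label{eq:net}
 \EE\min_{h'\in\mathcal{N}_t}\|h'-h\|_2^2\le Cd\log(n)/n .
\end{equation}
Let $l$ range over the functions $|h'-h|$ with $h'\in\HH_t$. Take an independent sample $x_1',\dots,x_n'$ and independent random signs $\zeta_i$. By symmetrization,
\[
 \EE\sup_l(\mu l-3\mu_nl)\le\frac1n\,\EE\sup_lB_l,\qquad B_l=\sum_{i=1}^n\big[2\zeta_i(l(x_i')-l(x_i))-l(x_i')-l(x_i)\big].
\]
Condition on the $2n$ points. Restricting $l$ to a $(1/n)$-net for their empirical law, of size at most $M$, changes $\sup_lB_l$ by at most $6$. For a fixed $l$, the inequalities $\cosh r\le e^{r^2/2}$ and $(l(x')-l(x))^2\le l(x')+l(x)$ show that $e^{B_l/2}$ has expectation at most one. Hence $\EE\sup_lB_l\le6+2\log M$. Some $h'\in\mathcal{N}_t$ has $\mu_n|h'-h|\le1/n$, and $\|h'-h\|_2^2\le\mu|h'-h|$. This proves \eqref{eq:net}.

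Regard $\mathcal{N}_0\times\dots\times\mathcal{N}_{T-1}$ as a finite class of functions on $\mathcal{S}$. By Lemma \ref{lem:forecaster} it has a forecaster of complexity $CdT\log n$. By \eqref{eq:net}, its approximation error satisfies $\EE\,\alpha^2\le2\sum_t\alpha_t^2+CdT\log(n)/n$. Apply Theorem \ref{thm:onestep} to the other $2n$ paths, conditionally on the first $n$, and use Jensen's inequality. This gives the bounds for $\hat\tau$ and $\hat q_0$. For $\hat q_t$, apply the same argument to the problem with dates $t,\dots,T$.
\end{proof}

\subsection{Bounds for the Adaptive Look-Ahead}

Let $\theta$ attain the minimum in \eqref{eq:delta}. Put $g=\theta\cdot\phi$ and $e^*=\max_{t<T}|\theta\cdot\phi_t-V_t|$, so that $\|e^*\|_2=\delta$. We call the dates $\sigma_k\le t<\sigma_{k+1}$ the $k$-th \emph{block}, and we define
\[
 \xi_k=V_{\sigma_k}-V_{\sigma_{k+1}},\qquad\xi_k^-=V_{\sigma_k}-V_{\sigma_{k+1}-1},\qquad p_k=(\xi_k^--\eta)_+,\qquad b_k=\sum_{\sigma_k\le t<\sigma_{k+1}}a_t .
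\]
The danger in skipping dates is that the value may fall to the payoff inside a block without being noticed. The next lemma bounds the damage in terms of $p_k$, which depends on the value at only the first and the last date of the block.

\begin{lem}\label{lem:block}
Conditions \textup{(A1)--(A4)} hold with this $\xi_k$ and with
\begin{gather*}
 s_k=\xi_k-\rho_k-p_k,\qquad j_k=\eps\,1_{\{k<\nu\}}b_k,\\
 r_k=p_k|\rho_k|+2\eta b_k+2|\rho_ke_k|+\rho_k^2e_k^2 .
\end{gather*}
\end{lem}

\begin{proof}
We have $u_{k+1}-u_k=\xi_k-\rho_k=s_k+p_k$. Consequently
\begin{align}
 \rho_ku_k&=\tfrac12(u_k^2-u_{k+1}^2)+\tfrac12(s_k+p_k)^2+u_k\xi_k\notag\\
 &=\tfrac12(u_k^2-u_{k+1}^2)+\tfrac12s_k^2-p_k\rho_k+\big(u_k\xi_k+p_k\xi_k-\tfrac12p_k^2\big).\label{eq:identity}
\end{align}
Put $z_t=V_{\sigma_k}-V_t$. The function $z\mapsto\frac12(z-\eta)_+^2$ is convex and vanishes at $z_{\sigma_k}=0$, so
\[
 \sum_{\sigma_k\le t<\sigma_{k+1}-1}(z_t-\eta)_+(z_{t+1}-z_t)\le\tfrac12p_k^2 .
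\]
The corresponding term for $t=\sigma_{k+1}-1$ equals $p_k(\xi_k-\xi_k^-)$, which is at most $p_k\xi_k-p_k^2$. The last bracket in \eqref{eq:identity} is therefore at least
\begin{equation}\label{eq:integral}
 \sum_{\sigma_k\le t<\sigma_{k+1}}\big(u_k+(z_t-\eta)_+\big)(V_t-V_{t+1}).
\end{equation}
The event that $t$ belongs to the block, and the first factor on that event, are $\F_t$-measurable. Under $E_k$ we may thus replace $V_t-V_{t+1}$ by $a_t$. If $a_t>0$, then $V_t=Z_t$ by \eqref{eq:a}, and
\[
 u_k+(z_t-\eta)_+\ge u_k+z_t-\eta=y_k-Z_t-\eta .
\]
Throughout the block, $y_k-Z_t\ge\eps$ if $k<\nu$, and $y_k-Z_t\ge-\eta$ otherwise. For $t>\sigma_k$ this is because condition (b) of Definition \ref{def:look} fails. For $t=\sigma_k$ it follows from the definitions of $\nu$ and $I_k$. Hence the conditional expectation of \eqref{eq:integral} is at least $E_k[j_k-2\eta b_k]$. Finally $\Delta_k\le|e_k|$, since $V_{\sigma_k}\in I_k$. Together with \eqref{eq:identity}, this proves (A1).

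For (A2), write $u_k-e_k=u_{k+1}-s_k-p_k-e_k$ and use $|\rho_k|\le1$ and $p_k\le1$. For (A3), use \eqref{eq:qv} and
\[
 \rho_k^2=\rho_k(\xi_k-s_k-p_k)\le\tfrac12\rho_k^2+\xi_k^2+s_k^2+p_k|\rho_k| .
\]
Condition (A4) holds because $\sum j_k=\eps\sum_{t<\tau}a_t$.
\end{proof}

The algorithm cannot observe $\xi_k^-$. The matrix $\Gamma$ controls the analogous quantity for all combinations of the basis functions at once.

\begin{lem}\label{lem:monitor}
The matrix $\Gamma$ is always positive definite. If $\delta\le\eps^7$ and $D\log(2Rn)\le n\eps^2$, then
\begin{equation}\label{eq:monitor}
 \Eb N\le CL\eps^{-8},\qquad\Eb\sum|\rho_k|(\xi_k^-)^2\le C\eps^4 .
\end{equation}
\end{lem}

\begin{proof}
Consider the update \eqref{eq:Gamma} at $t=\sigma_{k+1}$, with $\Gamma$ positive definite. Either $t-1=\sigma_k$ and $\psi_{t-1}=0$, or there was no alarm at $t-1$. In both cases $\psi_{t-1}^\top\Gamma^{-1}\psi_{t-1}\le1/2$. Since $|\rho_k|\le1$, the matrix $\Gamma'=\Gamma-|\rho_k|\psi_{t-1}\psi_{t-1}^\top$ is positive definite, and
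\[
 \det\Gamma'\ge(1-|\rho_k|/2)\det\Gamma\ge e^{-|\rho_k|}\det\Gamma .
\]
If there is an alarm at $t$, then $\psi_t^\top(\Gamma')^{-1}\psi_t\ge\psi_t^\top\Gamma^{-1}\psi_t>1/2$. Adding $\kappa\psi_t\psi_t^\top$ then multiplies the determinant by at least $1+\kappa/2\ge e^{\kappa/4}$. It also preserves positive definiteness.

We next count the blocks. Let $N'$ be the number of alarms on a path. There are at most $nK$ alarms in all, and $|\psi_t|\le2$. Over the whole sample, $\log\det\Gamma$ therefore grows by at most $D\log(1+4nKR^2)$. Our hypothesis gives $\eps\ge n^{-1/2}$ and $K\le Cn^6$, so this growth is at most $CD\log(2Rn)\le Cn$. Thus
\[
 \frac\kappa4\,\Eb N'\le\Eb\sum|\rho_k|+C\le\frac\kappa8\,\Eb N+\frac{2(L+1)}\kappa+C .
\]
The second step uses $|\rho_k|\le\kappa/8+2\rho_k^2/\kappa$ and $\sum\rho_k^2\le L+1$.

Suppose that block $k$ ends by condition (b). If $k\ge\nu$, then $y_{k+1}\ge Z_{\sigma_{k+1}}>y_k+\eta$. If $k+1<\nu$, then $y_{k+1}>Z_{\sigma_{k+1}}+2\eps>y_k+\eps$. So $\rho_k^2\ge\eta^2=\kappa$ unless $k+1=\nu$. At most one block ends by condition (c). It follows that
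\[
 N\le N'+(L+1)/\kappa+2 .
\]
The last two displays give $\Eb N\le\frac12\Eb N+CL/\kappa^2$, which proves the first bound in \eqref{eq:monitor}.

For the second bound, note that $\theta^\top\Gamma\theta$ starts at a value of at most $\kappa$ and stays nonnegative. By \eqref{eq:Gamma},
\[
 \Eb\sum|\rho_k|\,(\theta\cdot\psi_{\sigma_{k+1}-1})^2\le\frac\kappa n+\kappa\,\Eb\sum1_{\{\text{alarm at }\sigma_{k+1}\}}(\theta\cdot\psi_{\sigma_{k+1}})^2,
\]
where $\psi$ in the $k$-th term is that of block $k$. For $t<T$, the number $\theta\cdot\psi_t$ differs from $V_t-V_{\sigma_k}$ by at most $2e^*$. Hence $(\xi_k^-)^2\le2(\theta\cdot\psi_{\sigma_{k+1}-1})^2+8(e^*)^2$, and at an alarm $(\theta\cdot\psi_{\sigma_{k+1}})^2\le2\xi_k^2+8(e^*)^2$. By \eqref{eq:qv}, $N\le K$ and $\sum|\rho_k|\le\sqrt{K(L+1)}$, we get
\[
 \Eb\sum|\rho_k|(\xi_k^-)^2\le6\kappa+\big(16\kappa K+8\sqrt{K(L+1)}\big)\delta^2\le6\eps^4+CL\eps^{-6}\delta^2\le C\eps^4 .\qedhere
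\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:american}}\label{sec:pf-main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi=D\log(2Rn)$ and $\eps_0=\delta^{1/7}+\sqrt{\chi\log(n)/n}$, and fix $\eps\in[\eps_0,1/2]$. Then Lemma \ref{lem:monitor} applies. It gives
\[
 \Pb(N=K)\le\Eb N/K\le C\eps^2 .
\]
We now bound the four parts of $r_k$ in Lemma \ref{lem:block}. Since $(z-\eta)_+\le z^2/(4\eta)$,
\[
 \Eb\sum p_k|\rho_k|\le\frac1{4\eta}\,\Eb\sum|\rho_k|(\xi_k^-)^2\le C\eps^2 .
\]
By \eqref{eq:a}, $\eta\,\Eb\sum b_k\le\eps^2$. By $\sum|\rho_k|\le\sqrt{(L+1)N}$ and the Cauchy-Schwarz inequality,
\[
 \Eb\sum|\rho_ke_k|\le\delta\sqrt{(L+1)\,\Eb N}\le CL\eps^3\le C\eps^2 .
\]
Lastly, $\Eb\sum\rho_k^2e_k^2\le(L+1)\delta^2\le C\eps^2$.

Since also $L\chi/n\le C\eps^2$, we have $\mathcal{E}\le C\eps^2$. Proposition \ref{prop:decomp} yields $\EE\,\Loss(\hat\tau_\eps)\le C\eps$, and \eqref{eq:holdout} proves \eqref{eq:main}.

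The matrix $\Gamma^{-1}$ is maintained by rank-one updates. Each date of each path thus costs $O(D^2)$ operations for each of the $\lceil\log_2n\rceil$ values of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:american}]
Let $V^{(m)}\le V$ be the value process for exercise on the grid, and let $\gamma_m$ be the maximum of $V-V^{(m)}$ over the grid. Fix $x>0$. Let $\sigma$ be the first grid date at which $V-V^{(m)}>x$, or $\sigma=1$ if there is none. Rounding a stopping time up to the grid changes its expected payoff by at most $\beta(2^{-m})$. Hence
\[
 E[V_\sigma]=\sup_{\tau\ge\sigma}E[Z_\tau]\le E[V^{(m)}_\sigma]+\beta(2^{-m}),
\]
and so $xP(\gamma_m>x)\le\beta(2^{-m})$. Since $0\le\gamma_m\le1$, \eqref{eq:reg} gives $\|\gamma_m\|_2\to0$. The approximation error \eqref{eq:delta} of the grid problem is at most $\delta+\|\gamma_m\|_2$, and its price is within $\|\gamma_m\|_2$ of $E[V_0]$. Apply Theorem \ref{thm:main} and let $m\to\infty$.
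\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:pf-lower}

We use Assouad's method. Fix an integer $m\ge1$, a number $0<\gamma\le\frac18\min(1,\sqrt{mT/n})$, and signs $\omega_{s,j}=\pm1$ for $0\le s<T$ and $1\le j\le m$. The states are \emph{wait}, \emph{win}, \emph{end} and the labels $1,\dots,m$. The payoff is $1$ at \emph{win}, $1/2$ at a label, and $0$ otherwise.

Draw a pair $(s,j)$ uniformly. The process is at \emph{wait} before date $s$ and at label $j$ at date $s$. At date $s+1$ it is at \emph{win} with probability $1/2+\gamma\omega_{s,j}$, and otherwise at \emph{end}. At all later dates it is at \emph{end}. This process is Markov, and its price is the average of $\max(1/2,1/2+\gamma\omega_{s,j})$ over the pairs.

Given $(s,j)$, say that a rule \emph{errs} if $\omega_{s,j}=1$ and it has stopped by date $s$, or if $\omega_{s,j}=-1$ and it has not. The loss is at least $\gamma$ times the probability of erring. Changing the sign $\omega_{s,j}$ does not affect what the rule sees of the new path up to date $s$. The two laws of the training sample have Kullback-Leibler divergence
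\[
 \frac n{mT}\cdot2\gamma\log\frac{1+2\gamma}{1-2\gamma}\le\frac{16n\gamma^2}{mT}\le\frac14 .
\]
By Pinsker's inequality their total variation distance is at most $1/2$, so the two probabilities of erring sum to at least $1/2$. Averaging over the signs and the pairs, we find a choice of signs for which the expected loss is at least $\gamma/4$.

The function $q_t$ vanishes at \emph{win} and \emph{end}, and $q_t(j)=1/2+\gamma\omega_{t,j}$. For (i) take $T=1$, $m=D$ and the indicators of the labels. For (ii) take $m=d-1$ and the indicators of \emph{wait} and of the labels. In both cases use the largest permitted $\gamma$. For (iii) take $m=n$ and $\gamma=\alpha$, with the indicator of \emph{wait} and the indicator of the set of all labels. The squared approximation error at each date is then at most $\gamma^2/T$. \qed

\begin{thebibliography}{99}

\bibitem{Bel} Belomestny, D. (2011). On the rates of convergence of simulation-based optimization algorithms for optimal stopping problems. \emph{Ann. Appl. Probab.} 21.

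\bibitem{BRS} Bhandari, J., Russo, D. and Singal, R. (2018). A finite time analysis of temporal difference learning with linear function approximation. arXiv:1806.02450.

\bibitem{CMS} Cesa-Bianchi, N., Mansour, Y. and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. \emph{Machine Learning} 66.

\bibitem{CG} Chen, Y. and Goldberg, D. A. (2026). Polynomial-time algorithm for optimal stopping with fixed accuracy. \emph{Stochastic Systems}. arXiv:1807.02227.

\bibitem{CLP} Cl\'ement, E., Lamberton, D. and Protter, P. (2002). An analysis of a least squares regression method for American option pricing. \emph{Finance Stoch.} 6.

\bibitem{CMP} Cohen, M. B., Musco, C. and Pachocki, J. (2016). Online row sampling. \emph{Proc. APPROX/RANDOM}.

\bibitem{CO} Cutkosky, A. and Orabona, F. (2018). Black-box reductions for parameter-free online learning in Banach spaces. \emph{Proc. COLT}.

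\bibitem{Egl} Egloff, D. (2005). Monte Carlo algorithms for optimal stopping and statistical learning. \emph{Ann. Appl. Probab.} 15, 1396--1432.

\bibitem{EKT} Egloff, D., Kohler, M. and Todorovic, N. (2007). A dynamic look-ahead Monte Carlo algorithm for pricing Bermudan options. \emph{Ann. Appl. Probab.} 17.

\bibitem{GSE} Gaillard, P., Stoltz, G. and van Erven, T. (2014). A second-order bound with excess losses. \emph{Proc. COLT}.

\bibitem{GDB} Goel, K., Dann, C. and Brunskill, E. (2017). Sample efficient policy search for optimal stopping domains. arXiv:1702.06238.

\bibitem{GM} Guan, X. and Mi\v{s}i\'c, V. V. (2022). Randomized policy optimization for optimal stopping. arXiv:2203.13446.

\bibitem{GHTZ} Guo, C., Huang, Z., Tang, Z. G. and Zhang, X. (2021). Generalizing complex hypotheses on product distributions: auctions, prophet inequalities, and Pandora's problem. \emph{Proc. COLT}.

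\bibitem{Hau} Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69.

\bibitem{HAK} Hazan, E., Agarwal, A. and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning} 69.

\bibitem{JKMS} Jin, B., Kesselheim, T., Ma, W. and Singla, S. (2024). Sample complexity of posted pricing for a single item. \emph{Proc. NeurIPS}.

\bibitem{LO} Liu, R. and Olshevsky, A. (2021). Temporal difference learning as gradient splitting. \emph{Proc. ICML}.

\bibitem{LS} Longstaff, F. A. and Schwartz, E. S. (2001). Valuing American options by simulation: a simple least-squares approach. \emph{Rev. Financ. Stud.} 14.

\bibitem{Mou} Mou, W. (2026). Continuous-time reinforcement learning: ellipticity enables model-free value function approximation. arXiv:2602.06930.

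\bibitem{Oll} Ollivier, Y. (2018). Approximate temporal difference learning is a gradient descent for reversible policies. arXiv:1805.00869.

\bibitem{SW} Schapire, R. E. and Warmuth, M. K. (1996). On the worst-case analysis of temporal-difference learning algorithms. \emph{Machine Learning} 22.

\bibitem{SMW} Sutton, R. S., Mahmood, A. R. and White, M. (2016). An emphatic approach to the problem of off-policy temporal-difference learning. \emph{J. Mach. Learn. Res.} 17.

\bibitem{TVR99} Tsitsiklis, J. N. and Van Roy, B. (1999). Optimal stopping of Markov processes: Hilbert space theory, approximation algorithms, and an application to pricing high-dimensional financial derivatives. \emph{IEEE Trans. Automat. Control} 44.

\bibitem{TVR01} Tsitsiklis, J. N. and Van Roy, B. (2001). Regression methods for pricing complex American-style options. \emph{IEEE Trans. Neural Networks} 12.

\bibitem{EK} van Erven, T. and Koolen, W. M. (2016). MetaGrad: multiple learning rates in online learning. \emph{Proc. NIPS}.

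\bibitem{WO} Weinberger, M. J. and Ordentlich, E. (2002). On delayed prediction of individual sequences. \emph{IEEE Trans. Inform. Theory} 48.

\bibitem{Z09} Zanger, D. Z. (2009). Convergence of a least-squares Monte Carlo algorithm for bounded approximating sets. \emph{Appl. Math. Finance} 16, 123--150.

\bibitem{Z20} Zanger, D. Z. (2020). General error estimates for the Longstaff-Schwartz least-squares Monte Carlo algorithm. \emph{Math. Oper. Res.} 45, 923--946.

\end{thebibliography}

\end{document}
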